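\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ba}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}
\newcommand{\sgn}{\mathop{\rm sgn}\nolimits}
\newcommand{\arsinh}{\mathop{\rm arsinh}\nolimits}
\newcommand{\RE}{\mathop{\rm Re}\nolimits}
\newcommand{\IM}{\mathop{\rm Im}\nolimits}
\newcommand{\cS}{{\cal S}}
\newcommand{\cQ}{{\cal Q}}

\begin{document}
\title[Ising Models with Arbitrary Holes]{Ising Models with Arbitrary Holes: Sharp Amplitude Bound and Crossover Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In order to find out what holes can do to the logarithmic divergence of the specific heat, we consider Ising ferromagnets on arbitrary doubly periodic planar lattices with arbitrary periodic couplings. We prove an upper bound on the amplitude per spin that depends only on the mean coordination number and is attained only by the uniform honeycomb, square and triangular lattices. It follows that every periodic pattern of holes or unequal bonds in the square lattice lowers Onsager's amplitude, and that no periodic planar ferromagnet exceeds the triangular value $(3\sqrt3/4\pi)\ln^23$. For strips of width $m$ joined by strings of length $n$ at any separation $N$, we obtain the amplitude in closed form and the crossover scaling function of the specific heat. For $m\to\infty$ the strings enter only through $\rho=\ln N+(n-1)\ln(1+\sqrt2)$. The amplitude tends to $\rho/\sinh\rho$ times Onsager's value, and a rounded peak is present whenever $\rho$ exceeds a fixed number.
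\end{abstract}
\maketitle

\section{Introduction}

To understand how holes change the critical singularity of a ferromagnet, we study the specific heat of Ising models on general doubly periodic planar lattices. Our starting point is the model of Au-Yang and Perk \cite{AP1}, which was motivated by proximity effects in confined helium \cite{PKMG}. In it, horizontal strips of the square lattice, $m$ spacings wide, are joined by vertical strings of $n$ bonds, with one string in every $N$th column. All bonds have the same coupling $J$. Near the critical temperature the specific heat per spin behaves as
\be
C/k_{\rm B}=-A\ln|1-T/T_{\rm c}|+O(1).
\label{defA}
\ee
For $N=n=1$ there are no holes, and the critical coupling and amplitude are \cite{Onsager}
\be
K_0=\frac12\ln(1+\sqrt2),\qquad A_0=\frac{8K_0^2}{\pi}=0.4945\cdots.
\ee

From plots of the exact results for $N=1,2,3$, it was found in \cite{AP1} that the amplitude $A(N,m,n)$ drops as the strings get longer, while a rounded peak develops above $T_{\rm c}$. Two observations were left unexplained. Whether the peak appears depends on $N$ and $n$ but hardly on $m$, and yet a well-developed peak hardly depends on $N$. The scaling function was posed as an open problem. The same authors later derived the free energy for all $N$ \cite{AP2} and correlations in central rows \cite{AP3}. Scaling functions are known for a single strip \cite{AF} and for alternating wide strips \cite{AY}.

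Amplitudes have also been calculated for layered lattices and regularly spaced defects \cite{AM,AFF,Hamm}. For a general periodic planar lattice $T_{\rm c}$ is known \cite{Li,CD}, and $A$ can be worked out from a determinant, one lattice at a time \cite{PBM,BC}. Joseph and Boettcher \cite{JB} have bounded $T_{\rm c}$ in terms of the largest coordination number. However, we know of no earlier sharp bound on $A$, nor of a proof that holes can never raise it. Here we give both, for holes of any shape and any ferromagnetic couplings. We then obtain the scaling function for the model of \cite{AP1} and use it to account for the two observations above.

To derive the bound we use the Kac--Ward determinant \cite{KW,CD} in its antisymmetric form \cite{CCK}. Its null vectors at $T_{\rm c}$ assign a quadrilateral to each bond. This is the s-embedding of Chelkak \cite{Chelkak}, whose existence for critical periodic lattices was shown in \cite{Chelkak,KLRR}. We rederive the properties that we need by counting sign changes, an idea used in \cite{GGT} for Tutte's embedding. The new steps are to express $A$ through the areas of the quadrilaterals and to estimate these areas by their angles, in such a way that the couplings drop out.

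\section{Results for the Specific Heat}
\subsection{Arbitrary Holes}

By a lattice we mean a connected, locally finite graph, drawn in the plane with straight noncrossing bonds and invariant under two independent translations. Each bond $e$ has a coupling $J_e>0$, also periodic, and there is no magnetic field. Let the unit cell have $V$ sites, $E$ bonds and $F=E-V$ faces. As each face has at least three sides, the mean coordination number $q=2E/V$ satisfies $2<q\le6$. Our main result is the following.

{\it For every such lattice and every choice of the couplings, (\ref{defA}) holds with}
\be
0<A\le A_*(q)\equiv\frac{q}{2\pi}\cot\frac\pi q\,\Big[\arsinh\Big(\tan\frac\pi q\Big)\Big]^2 .
\label{main}
\ee
{\it Equality holds if and only if the graph is the honeycomb, square or triangular lattice and all couplings are equal.}

The function $A_*(q)$ is strictly increasing. It passes through the three classical amplitudes \cite{Onsager,Houtappel},
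\be\fl
A_*(3)=\frac{\sqrt3}{2\pi}\ln^2(2+\sqrt3)\approx0.4781,\quad A_*(4)=A_0,\quad
A_*(6)=\frac{3\sqrt3}{4\pi}\ln^23\approx0.4991.
\ee
Thus the uniform triangular lattice has the largest amplitude of all periodic planar ferromagnets.

Now remove any periodic set of sites and bonds from the square lattice, leaving it connected, and give the remaining bonds any periodic positive couplings. Then $q\le4$, so that {\it $A<A_0$ unless nothing has been removed and the couplings are uniform}. This holds per remaining spin, so it is not a mere effect of having fewer spins. In particular, $A(N,m,n)<A_0$ except for $N=n=1$.

\subsection{Strips and Strings with Arbitrary N}

For the model of \cite{AP1} we put $L=m+1$, $K=J/k_{\rm B}T$, $z=\tanh K$ and $\gamma_0=2K+\ln z$. We define $\gamma(\phi)$ by $\cosh\gamma=\cosh\gamma_0+1-\cos\phi$, and let
\ba
f(\phi)=\cosh L\gamma-[\sinh\gamma_0-(1-\cos\phi)\cosh2K]\,\frac{\sinh L\gamma}{\sinh\gamma},\label{f}\\
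d(\phi)=\sinh2K\,\sin\phi\,\frac{\sinh L\gamma}{\sinh\gamma}.
\ea
With $\phi_j=\phi+2\pi j/N$ we form the finite sums
\be
X(\phi)=\frac{z^{n-1}}N\sum_{j=0}^{N-1}\frac1{f(\phi_j)},\qquad
Y(\phi)=\frac{z^{n-1}}N\sum_{j=0}^{N-1}\frac{d(\phi_j)}{f(\phi_j)}.
\label{XY}
\ee
The free energy of \cite{AP2} is singular where $X(0)=1$. At that temperature we find
\be
A(N,m,n)=\frac{NK^2}{2\pi(NL+n-1)}\,
\frac{(\partial X/\partial K)^2}{|\partial Y/\partial\phi|}\bigg|_{\phi=0}.
\label{ANmn}
\ee

For wide strips the appropriate scaling variables are
\be
x=4L(K-K_0),\qquad \rho=\ln N+(n-1)\ln(1+\sqrt2).
\ee
{\it For $m\to\infty$ at fixed $N$ and $n$, the critical point and the amplitude satisfy}
\be
x_{\rm c}\to\rho,\qquad A(N,m,n)\to A_0\,\frac{\rho}{\sinh\rho},
\label{Alim}
\ee
{\it and, uniformly on compact sets of $x\ne\rho$,}
\be
C/k_{\rm B}=A_0[\ln L+Q(x,\rho)]+o(1).
\label{scal}
\ee
The scaling function is
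\ba
Q(x,\rho)=\frac32\ln2-\frac\pi4+\lim_{\Lambda\to\infty}
\bigg[\int_0^\Lambda\rmd k\,\frac{\partial^2\Gamma}{\partial x^2}-\ln\Lambda\bigg],\label{Q}\\
\cosh\Gamma=\cosh\rho\cosh\kappa-\frac x\kappa\sinh\rho\sinh\kappa,\qquad \kappa=\sqrt{x^2+k^2},
\label{Gamma}
\ea
with $\Gamma\ge0$. The second term of $\rho$ is the variable that was suggested in \cite{AP1} for $N=1$. We see that multiplying $N$ by $1+\sqrt2$ has the same effect as adding one bond to each string. We also see from (\ref{Alim}) that the amplitude stays positive as $m\to\infty$, and becomes small only through $n$ and $N$.

\subsection{The Rounded Peak}

For bounded $x$ and large $\rho$ we shall show that
\be
Q(x,\rho)=Q(x,\infty)+O(\rme^{-2\rho}),\qquad \rme^{-2\rho}=N^{-2}(\sqrt2-1)^{2n-2},
\label{large}
\ee
where $Q(x,\infty)$ is the scaling function of an isolated strip \cite{AF}. For $n=6$ we have $\rme^{-2\rho}<1.5\times10^{-4}$ for every $N$. In the scaling limit this accounts for the near coincidence of the curves for $N=1,2,3$ in Fig.~5(b) of \cite{AP1}.

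We shall also show that {\it there is a number $\rho_*$ such that, whenever $\rho>\rho_*$ and $m$ is large enough, the specific heat has a local maximum above $T_{\rm c}$ of height $A_0\ln m+O(1)$}. Even strings with $n=1$ therefore give a rounded peak if $N$ is large. In (\ref{scal}) the width only shifts the curve and rescales the temperature, whereas the shape is fixed by $\rho$. This is why $N$ and $n$, rather than $m$, decide whether a peak is seen.

\section{Amplitude for an Arbitrary Periodic Lattice}

We now prove (\ref{main}). Enlarging the unit cell changes neither $A$ nor $q$, so we may suppose that the lattice has no loops or double bonds when the cell is closed to a torus. By a dangling part we mean a finite set of sites that is cut off by the deletion of one other site. Until subsection \ref{dangle} we assume that there is none. Then every site has at least two bonds and every face is a simple polygon.

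\subsection{Free Energy}

Let $K_e=\beta J_e$ and $z_e=\tanh K_e$, with $\beta=1/k_{\rm B}T$. Each bond $e$ gives two directed bonds $h$ and $\bar h$. We write $\alpha_h\in[0,2\pi)$ for the direction of $h$, and $\ell_h\in\mathbb Z^2$ for the number of cells by which it advances. The Kac--Ward matrix $W$ is of order $2E$. If $h'\ne\bar h$ starts where $h$ ends, with turning angle $\vartheta(h,h')\in(-\pi,\pi)$, then
\be
W_{hh'}=z_e\,\rme^{\rmi\theta\cdot\ell_h}\,\rme^{\rmi\vartheta(h,h')/2},\qquad\theta=(\theta_1,\theta_2),
\ee
and all other elements vanish. Let $P(\beta,\theta)=\det(1-W)$. From Theorem 1.1, Proposition 2.1 and section 4 of \cite{CD} we use two facts. First, the logarithm of the partition function per cell is
\be
\Phi=V\ln2+\sum_e\ln\cosh K_e+\frac1{8\pi^2}\int_{[-\pi,\pi]^2}\rmd^2\theta\,\ln P(\beta,\theta).
\label{free}
\ee
Second, $P$ is positive on this domain, except for one zero at $\beta=\beta_{\rm c}$, $\theta=0$.

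With $\epsilon_h=(\alpha_h-\alpha_{\bar h})/\pi=\pm1$, the turning angle satisfies
\be
\rme^{\rmi\vartheta(h,h')/2}=\epsilon_h\sgn(\alpha_{h'}-\alpha_{\bar h})\,\rme^{\rmi(\alpha_{h'}-\alpha_h)/2}.
\label{turn}
\ee
The last factor is removed from $1-W$ by a diagonal similarity transformation. We then multiply row $h$ by $-\epsilon_h\rme^{-\rmi\theta\cdot\ell_h}/z_e$ and call it row $\bar h$. This gives $P=\det U\prod_ez_e^2$, where the nonzero elements of $U$ are
\be\fl
U_{h\bar h}=\epsilon_h\,\rme^{\rmi\theta\cdot\ell_h}/z_e,\qquad
U_{hh'}=\sgn(\alpha_{h'}-\alpha_h)\quad\hbox{if $h$ and $h'$ leave the same site}.
\label{U}
\ee
At $\beta=\beta_{\rm c}$ and $\theta=0$ this matrix, which we call $U_{\rm c}$, is real, antisymmetric and singular. Below, $K_e$ and $z_e$ denote the critical values.

\subsection{Null Vectors at the Critical Temperature}

Let $U_{\rm c}y=0$, and define
\be
p_h=\sum_{h'}\sgn(\alpha_h-\alpha_{h'})\,y_{h'},\qquad p'_h=y_h/z_e,\qquad u_h^\pm=p_h\pm y_h,
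\ee
where $h'$ runs over the bonds leaving the same site as $h$. If $h'$ is the next bond counterclockwise from $h$, then
\be
u^-_{h'}=\sgn(\alpha_{h'}-\alpha_h)\,u^+_h.
\label{match}
\ee
Hence each corner between two consecutive bonds carries a number $u$, defined up to sign. By (\ref{U}), the equation $U_{\rm c}y=0$ says that $y_{\bar h}=\epsilon_hz_ep_h$ for every $h$, so that also $p_{\bar h}=-\epsilon_hp'_h$. Dropping subscripts, the four corners next to a bond therefore carry
\be
\begin{array}{ll}
b_1=u_h^-=p-zp',\qquad& b_3=-\epsilon_hu^-_{\bar h}=zp+p',\\
b_2=u_h^+=p+zp',& b_4=-\epsilon_hu^+_{\bar h}=-zp+p'.
\end{array}
\label{b}
\ee
We extend this by $b_{j+4}=-b_j$. Reversing $h$ replaces $b_j$ by $-\epsilon_hb_{j+2}$.

It is convenient to use the medial graph on the torus, which has a node for each bond and a link for each corner. Each of its faces surrounds one site or lies in one face of the lattice. At each node there are four wedges, lying between $b_j$ and $b_{j+1}$. For $j=1,3$ they point to the two ends of the bond, and for $j=2,4$ to the faces on its left and right.

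Let $y\ne0$ be real. We call a node live if $(p,p')\ne(0,0)$, and a link live if $u\ne0$; the others are dead. We mark a wedge if $b_jb_{j+1}<0$. The marks have two properties.

(i) A live node has either four live links and exactly one mark, or three live links and no mark. Indeed, since $0<z<1$, the coefficient vectors $(1,-z)$, $(1,z)$, $(z,1)$, $(-z,1)$, $(-1,z)$ of $b_1,\ldots,b_5$ turn strictly counterclockwise through a total angle $\pi$.

(ii) A medial face whose links are all live contains an odd number of marks. Around a site this holds because the sign in (\ref{match}) is negative exactly once. Going counterclockwise around a lattice face, with $h$ followed by $h'$, we have $b_2b_3=\epsilon_h\sgn(\alpha_{h'}-\alpha_{\bar h})u^+_hu^+_{h'}$. By (\ref{turn}) the product of these signs is $-1$, as the turning angles add up to $2\pi$.

Both ends of a live link are live. Let the live subgraph have $n_4$ nodes with four links and $n_3$ with three. It cuts the torus into regions $R$ with Euler characteristics $\chi(R)\le1$. Let $\nu_4(R)$ be the number of marks in $R$, and $\nu_3(R)$ the number of ends of dead links in $R$ that lie at live nodes. Euler's relation and (i) give
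\be\fl
\sum_R\chi(R)=\frac{4n_4+3n_3}2-(n_4+n_3)=\sum_R\Big[\nu_4(R)+\frac12\nu_3(R)\Big].
\label{euler}
\ee
If $\nu_3(R)=0$, then $R$ is a single medial face, because the medial graph is connected, and $\nu_4(R)\ge1$ by (ii). Otherwise $\nu_3(R)\ge2$, since it equals twice the number of dead links in $R$ minus four times the number of dead nodes. Each term on the right of (\ref{euler}) is thus at least 1. Consequently every $R$ is a disc, with $(\nu_4,\nu_3)=(1,0)$ or $(0,2)$.

Suppose that such a disc contains dead nodes, and lift it to the plane. We obtain a finite set of bonds that shares at most two corners with the other bonds. But there are at least two such corners at every site where the two kinds of bonds meet. The set is therefore attached at one site only and gives a dangling part, which we have excluded. Thus all nodes are live.

It follows that the map $y\mapsto(p,p')$ is one-to-one for each bond. The null space of $U_{\rm c}$ has even dimension, so its dimension is exactly 2. We now take a real basis $y^{(1)},y^{(2)}$ and put $y=y^{(1)}+\rmi y^{(2)}$. Then $w_e=\IM(\bar pp')$ is nonzero for every bond, and (\ref{b}) gives
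\be
\begin{array}{l}
\IM(\bar b_1b_2)=\IM(\bar b_3b_4)=s_e\equiv2z_ew_e,\\
\IM(\bar b_2b_3)=\IM(\bar b_4b_5)=t_e\equiv(1-z_e^2)w_e,
\end{array}
\qquad s_e=t_e\sinh2K_e.
\label{st}
\ee
To each wedge we assign the angle $\varphi_j=\arg(b_{j+1}/b_j)\in(-\pi,\pi)$, which has the sign of $w_e$.

The real null vector $\RE(\rme^{\rmi\eta}y)$ marks this wedge for a set of $\eta\in[0,\pi)$ of length $|\varphi_j|$. For all but finitely many $\eta$ it has no dead links, and then it has exactly one mark at each node and in each medial face. Integrating over $\eta$, we find
\be
\sum|\varphi|=\pi\quad\hbox{at each bond, at each site and in each face}.
\label{angles}
\ee
Around a site the ratios $u_h^+/u_h^-$ multiply to $-1$. Together with (\ref{angles}) this forces all angles at that site to have the same sign. As the lattice is connected, all $w_e$ have the same sign. Replacing $y$ by $\bar y$ if necessary, we take all $w_e$ and all $\varphi_j$ positive.

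\subsection{The Amplitude in Terms of Areas}\label{areas}

Following \cite{Chelkak}, we define functions $\cS$ and $\cQ$ on the sites and faces of the infinite lattice by requiring at each corner
\be
\cS({\rm face})-\cS({\rm site})=u^2,\qquad \cQ({\rm face})-\cQ({\rm site})=|u|^2.
\ee
This is consistent, because $b_2^2-b_1^2=b_3^2-b_4^2$ by (\ref{b}), and likewise for the $|b_j|^2$. Let $\delta$ be the increment along $h$, and $\delta^*$ the increment from its right face to its left face. Then
\be
\begin{array}{ll}
\delta\cS=(1-z^2)(p^2-p'^2),&\delta^*\cS=4zpp',\\
\delta\cQ=(1-z^2)(|p|^2-|p'|^2),\qquad&\delta^*\cQ=4z\RE(\bar pp').
\end{array}
\label{incr}
\ee
Under the two translations, taken in counterclockwise order, $\cS$ increases by constants $\Omega_1,\Omega_2$, and $\cQ$ by $\Omega'_1,\Omega'_2$.

We use Riemann's bilinear relation on the torus, see e.g.\ \cite{Mercat}: if a function $G$ on the sites has such periods $G_1,G_2$, and a function $H$ on the faces has periods $H_1,H_2$, then $\sum_e\delta G\,\delta^*H=G_1H_2-G_2H_1$. With (\ref{incr}) it gives
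\ba\fl
\IM(\bar\Omega_1\Omega_2)=\frac12\sum_e\IM(\overline{\delta\cS}\,\delta^*\cS)=\sum_ea_e,\qquad
a_e=2z_e(1-z_e^2)w_e(|p|^2+|p'|^2),\label{area}\\
\fl
\Omega'_1\Omega_2-\Omega'_2\Omega_1=\frac12\sum_e(\delta\cQ\,\delta^*\cS-\delta\cS\,\delta^*\cQ)
=2\rmi\sum_ez_e(1-z_e^2)w_e(p^2+p'^2).\label{tilt}
\ea
Here $a_e>0$ is the area of the quadrilateral that $\cS$ assigns to $e$.

With the $w_e$ held fixed, the last sum in (\ref{tilt}) is a positive definite quadratic form on the real null space. An orientation-preserving change of basis multiplies all $w_e$ by one positive factor. We may therefore choose $y^{(1)}$ and $y^{(2)}$ orthogonal and of equal length for this form, which makes (\ref{tilt}) vanish. Since $\Omega_1$ and $\Omega_2$ are independent over the reals by (\ref{area}), we then have $\Omega'_1=\Omega'_2=0$.

Now let $\beta=\beta_{\rm c}(1+\tau)$, and let $U'$ be the part of $U$ linear in $\tau$ and $\theta$. Using (\ref{U}) with $y_h=zp'$ and $y_{\bar h}=\epsilon_hzp$, we find
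\be\fl
y^\dagger U'y=2\rmi\tau\sum_eK_et_e+\frac\rmi2\sum_e(\theta\cdot\ell_h)\,\delta^*\cQ,\qquad
y^{\rm T}U'y=\frac\rmi2\sum_e(\theta\cdot\ell_h)\,\delta^*\cS.
\ee
The other two elements follow on replacing $y$ by $\bar y$, which reverses $t_e$ and conjugates $\cS$. As $\theta\cdot\ell_h$ is the increment of a function with periods $\theta_1,\theta_2$, the bilinear relation applies again. The matrix of $U'$ between $y$ and $\bar y$ is therefore
\be
\frac\rmi2\left(\begin{array}{cc}\mu\tau&\bar\omega\\ \omega&-\mu\tau\end{array}\right),\qquad
\mu=4\sum_eK_et_e,\qquad\omega=\theta_1\Omega_2-\theta_2\Omega_1.
\ee
Since $U_{\rm c}$ is invertible on the orthogonal complement of its null space, we obtain
\be
P=P_2\,(\mu^2\tau^2+|\omega|^2)+O(r^3),\qquad r^2=\tau^2+|\theta|^2,
\label{quad}
\ee
with a constant $P_2>0$, and this quadratic form is positive definite.

Because $P$ is analytic, the remainder changes $\partial_\tau^2\ln P$ only by $O(1/r)$, which has a bounded integral over $\theta$. Also $\rmd^2\omega=(\sum_ea_e)\,\rmd^2\theta$ by (\ref{area}), and over a fixed neighborhood of the origin
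\be
\int\rmd^2\omega\;\partial_\tau^2\ln(\mu^2\tau^2+|\omega|^2)=-4\pi\mu^2\ln|\tau|+O(1).
\ee
Substituting (\ref{free}) into $C/k_{\rm B}=\beta^2\partial_\beta^2\Phi/V$, we arrive at (\ref{defA}) with
\be
VA=\frac{\mu^2}{2\pi\sum_ea_e}=\frac8\pi\,\frac{(\sum_eK_et_e)^2}{\sum_ea_e}.
\label{amp}
\ee

\subsection{The Upper Bound}

The Cauchy--Schwarz inequality applied to (\ref{amp}) gives
\be
VA\le\frac8\pi\sum_e\frac{K_e^2t_e^2}{a_e}.
\label{CS}
\ee
From (\ref{b}) we have
\be
\begin{array}{l}
\RE(\bar b_1b_2+\bar b_3b_4)=(1-z^2)(|p|^2+|p'|^2),\\
\RE(\bar b_2b_3+\bar b_4b_5)=2z(|p|^2+|p'|^2).
\end{array}
\ee
Together with (\ref{st}) and (\ref{area}), this gives the area in two ways,
\be
a_e=s_e^2(\cot\varphi_1+\cot\varphi_3)=t_e^2(\cot\varphi_2+\cot\varphi_4).
\label{two}
\ee
Let $\psi_e=(\varphi_1+\varphi_3)/2$. By (\ref{angles}) we have $(\varphi_2+\varphi_4)/2=\pi/2-\psi_e$, and
\be
0<\psi_e<\pi/2,\qquad\sum_e\psi_e=\pi V/2.
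\label{sumrule}
\ee
For positive angles with $\varphi+\varphi'<\pi$,
\be
\cot\varphi+\cot\varphi'=\frac{2\sin(\varphi+\varphi')}{\cos(\varphi-\varphi')-\cos(\varphi+\varphi')}
\ge2\cot\frac{\varphi+\varphi'}2,
\label{cot}
\ee
with equality only for $\varphi=\varphi'$. Using this in both forms of (\ref{two}), we get
\be
\frac{K_e^2t_e^2}{a_e}\le\frac12\min\bigg[\frac{K_e^2}{\sinh^22K_e}\tan\psi_e,\;K_e^2\cot\psi_e\bigg].
\label{min}
\ee
At fixed $\psi_e$, the first entry strictly decreases with $K_e$ and the second strictly increases. The minimum is therefore largest where they cross, at $\sinh2K_e=\tan\psi_e$. This eliminates the couplings:
\be
\frac{8K_e^2t_e^2}{a_e}\le g(\psi_e),\qquad g(\psi)=\lambda^2\cot\psi,\quad\lambda=\arsinh(\tan\psi).
\label{local}
\ee
Since $\rmd\lambda/\rmd\psi=1/\cos\psi$ and $\sin\psi=\tanh\lambda$, we have
\be
g'(\psi)=1-(\lambda\coth\lambda-1)^2.
\ee
As $\lambda\coth\lambda$ increases from 1, the function $g$ is strictly concave. By (\ref{sumrule}) the mean of the $\psi_e$ is $\pi/q$. Jensen's inequality now gives
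\be
VA\le\frac1\pi\sum_eg(\psi_e)\le\frac E\pi\,g(\pi/q)=VA_*(q),
\label{jensen}
\ee
which is (\ref{main}).

Equality in (\ref{jensen}) requires $\psi_e=\pi/q$ and $\sinh2K_e=\tan(\pi/q)$ for all $e$, so that the couplings are uniform. Both entries of (\ref{min}) must then be attained. By (\ref{cot}) this gives $\varphi_1=\varphi_3=\pi/q$ and $\varphi_2=\varphi_4=\pi/2-\pi/q$. By (\ref{angles}), every site has $q$ bonds and every face has $2q/(q-2)$ sides. Hence $q=3$, 4 or 6, and the graph is the corresponding regular tiling.

Conversely, take one of these tilings with $z=\tan(\pi/2q)$. The choice $p_h=\rme^{\rmi\alpha_h/2}$, $p'_h=\rmi p_h$ satisfies (\ref{match}) and $y_{\bar h}=\epsilon_hzp_h$. It is thus a null vector, so that this $z$ is critical, and it makes (\ref{tilt}) vanish. It has $w_e=1$ and $a_e=4z(1-z^2)$, and (\ref{amp}) gives $A=2qK^2/(\pi\sinh2K)=A_*(q)$.

\subsection{Dangling Parts}\label{dangle}

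In terms of $V$ and $F$, the right-hand side of (\ref{jensen}) is
\be
VA_*(q)=\frac{V+F}\pi\;g\bigg(\frac{\pi V}{2(V+F)}\bigg).
\label{VF}
\ee
Since $g$ is positive and strictly concave, so is (\ref{VF}) as a function of either $V$ or $F$ on $(0,\infty)$. Such a function must be strictly increasing. In particular $A_*(q)$ increases with $q=2+2F/V$, as stated above.

If the lattice has a connected dangling part, we sum over its spins and those of its translates. By spin-reversal symmetry each copy gives a positive analytic factor, independent of the spin to which it is attached. Removing these copies therefore leaves $T_{\rm c}$ and $VA$ unchanged, while $V$ decreases and $F$ does not increase. After finitely many such steps no dangling part is left, and (\ref{jensen}) applies. As (\ref{VF}) was larger for the original lattice, (\ref{main}) holds for it with strict inequality. This completes the proof.

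\section{Crossover for Strips and Strings}
\subsection{Free Energy and Amplitude}

We first rewrite the result of \cite{AP2}. The dimer matrix used there, multiplied by the inverse of its site blocks, is $1-W$ without the last factor of (\ref{turn}), each string counting as one bond of weight $z^n$. Its determinant is thus $P$. We now call the horizontal and vertical phases $N\phi$ and $\theta$. The functions $\alpha$, ${\cal F}$ and ${\cal D}$ of \cite{AP2} are our $\rme^\gamma$, $zf$ and $-\rmi d$.

Let a subscript $j$ denote the value at $\phi_j$, and let ${\cal R}_j=2\cosh L\gamma_j-2\cos\theta$. Equations (36), (44) and (72)--(74) of \cite{AP2} give
\be
P=[z(1-z^2)]^{NL}\det\big[M_j\delta_{jj'}+z^{n-1}M'_j/N\big]\prod_j{\cal R}_j,
\ee
with $2\times2$ blocks $M_j$ and $M'_j$. By their equations (65), (66) and (77), these satisfy
\be
\det M_j=\frac{f_j}{{\cal R}_j},\qquad
M_j^{-1}M'_j=-\frac1{f_j}\left(\begin{array}{cc}\rme^{\rmi\theta}&\rmi d_j\rme^{-\rmi\theta}\\ \rmi d_j\rme^{\rmi\theta}&\rme^{-\rmi\theta}\end{array}\right).
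\ee
The term with $M'_j$ does not depend on $j'$, so that the determinant reduces to one of order two. We obtain
\be
P=[z(1-z^2)]^{NL}\,D\prod_jf_j,\qquad D=1-2X\cos\theta+X^2+Y^2.
\ee
With $V=NL+n-1$, the free energy (\ref{free}) becomes
\ba\fl
\Phi=V\ln2+(n-N)\ln\cosh K+\frac{NL}2\ln\frac{\sinh2K}2\nonumber\\
+\frac N{4\pi}\int_{-\pi}^\pi\rmd\phi\,\ln f+\frac N{8\pi^2}\int_{-\pi/N}^{\pi/N}\rmd\phi\int_{-\pi}^\pi\rmd\theta\,\ln D.
\label{Phi}
\ea
Since $X$ is even and $Y$ is odd in $\phi$, the critical point is given by $X(0)=1$. The quadratic part of $D$ there is
\be
(K\partial_KX)^2\tau^2+\theta^2+(\partial_\phi Y/N)^2(N\phi)^2,
\ee
which is nondegenerate by (\ref{quad}). The integration of subsection \ref{areas} applies, with $K\partial_KX$ in place of $\mu$ and $|\partial_\phi Y|/N$ in place of the area. This gives (\ref{ANmn}).

\subsection{Scaling Limit}

We keep $N$ and $n$ fixed and $x$ bounded, and split the integrals in (\ref{Phi}) at $|\phi|=\Lambda/L$, with $\Lambda$ large. We need $K^2\partial_K^2\Phi/NL$, since $V/NL=1+O(1/L)$. The first line of (\ref{Phi}) contributes a limit that does not depend on $N$, $n$ or $x$.

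For $|\phi|\ge\Lambda/L$ we let $K$ be complex in the disc $|K-K_0|\le c|\phi|$, with $c$ small and fixed. From $\sinh^2(\gamma/2)=\sinh^2(\gamma_0/2)+\sin^2(\phi/2)$ we see that $\gamma$ is analytic there, with both $|\gamma|$ and $\RE\gamma$ of order $|\phi|$. Let $B$ be the bracket in (\ref{f}) divided by $\sinh\gamma$, and let $B'=\sinh2K\sin\phi/\sinh\gamma$. Then
\be\fl
2f\rme^{-L\gamma}=1-B+(1+B)\rme^{-2L\gamma},\qquad
\frac df=\frac{B'(1-\rme^{-2L\gamma})}{1-B+(1+B)\rme^{-2L\gamma}}.
\label{outer}
\ee
At $K=K_0$ we have $-1\le B\le0$ and $-1\le B'\le1$, and within the disc both change by $O(c)$. For small $c$ and large $\Lambda$, therefore, $f\rme^{-L\gamma}$ is close to the interval $[1/2,1]$, $1/f$ is small, and $d/f$ is close to $[-1,1]$. The same holds at $\phi_j$ with $j\ne0$, which is at least as far from $2\pi\mathbb Z$ as $\phi$ when $|\phi|\le\pi/N$. Thus $D$ is close to $[1,2]$.

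It follows that $\ln(f\rme^{-L\gamma})$ and $\ln D$ are analytic and uniformly bounded in the disc. By Cauchy's estimate their second derivatives are $O(\phi^{-2})$ in the disc of half the radius. They therefore contribute $O(1/\Lambda)$ to the specific heat, uniformly in $L$. What remains of the outer part is $(K^2/4\pi)\int\rmd\phi\,\partial_K^2\gamma$, which does not depend on $N$ or $n$. Cauchy's estimate also gives $\partial_K^2\gamma=O(|\phi|^{-1})$ and $\partial_K^3\gamma=O(\phi^{-2})$, so that this term varies with $x$ only by $O(1/\Lambda)+o(1)$.

In the inner part we put $\phi=k/L$ with $|k|\le\Lambda$. As $\gamma_0=4(K-K_0)+\cdots$, we have, uniformly for bounded complex $x$,
\be
f\to f_-,\qquad d\to\frac k\kappa\sinh\kappa,\qquad f_\pm\equiv\cosh\kappa\pm\frac x\kappa\sinh\kappa.
\label{inner}
\ee
For real $x$ both $f_\pm$ are positive, and $f_+f_-=1+(k/\kappa)^2\sinh^2\kappa$. For $j\ne0$, (\ref{outer}) shows that $1/f_j\to0$ and that $d_j/f_j$ tends to the value of $B'/(1-B)$ at $2\pi j/N$. This is an odd function of the angle, so these terms cancel in $Y$. Only the terms with $j=0$ survive in (\ref{XY}), and their prefactor tends to $\rme^{-\rho}$. Consequently
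\be
fD\to f_-+\rme^{-2\rho}f_+-2\rme^{-\rho}\cos\theta=2\rme^{-\rho}(\cosh\Gamma-\cos\theta).
\label{fD}
\ee
Here $\cosh\Gamma=(\rme^\rho f_-+\rme^{-\rho}f_+)/2\ge1$, with equality only at $k=0$, $x=\rho$. For $x\ne\rho$ the logarithm of (\ref{fD}) thus converges uniformly in a complex neighborhood of $x$, and so do its derivatives. The mean of $\ln(2\cosh\Gamma-2\cos\theta)$ over $\theta$ is $\Gamma$, and $\partial_K=4L\partial_x$. The inner part therefore tends to $A_0\int_0^\Lambda\rmd k\,\partial_x^2\Gamma$.

We now subtract the specific heat $C_1$ of the perfect lattice, $N=n=1$, taken at $x=1$, for which $\Gamma=\kappa$. The above estimates give
\be\fl
\frac{C-C_1}{k_{\rm B}}=A_0\int_0^\Lambda\rmd k\bigg[\frac{\partial^2\Gamma}{\partial x^2}-\frac{k^2}{(1+k^2)^{3/2}}\bigg]+O(1/\Lambda)+o(1).
\ee
As the left-hand side does not depend on $\Lambda$, both its limit for $L\to\infty$ and the limit of the integral for $\Lambda\to\infty$ exist. The subtracted term integrates to $\ln2\Lambda-1+o(1)$, and Onsager's solution \cite{Onsager} gives
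\be
C_1/k_{\rm B}=A_0[\ln(4\sqrt2\,L)-1-\pi/4]+o(1).
\ee
This proves (\ref{scal}) and (\ref{Q}).

At $\phi=0$, (\ref{inner}) gives $X\to\rme^{x-\rho}$ for complex $x$. Hence $x_{\rm c}\to\rho$ and $L^{-1}\partial_KX\to4$ at the critical point. In $\partial_\phi Y$ the terms with $j\ne0$ are bounded by (\ref{outer}), while the term with $j=0$, divided by $L$, tends to $\sinh\rho/\rho$. Substitution in (\ref{ANmn}) proves (\ref{Alim}).

\subsection{Limiting Cases}

We define $Q(x,\infty)$ by (\ref{Q}) with $\ln f_-$ in place of $\Gamma$, which corresponds to $X=Y=0$. For bounded real $x$, the functions $1/f_-$ and $f_+/f_-$ are uniformly bounded in a complex disc of radius $c(1+k)$ about $x$, if $c$ is small. For bounded $k$ this follows from continuity, and for large $k$ from the smallness of $x/\kappa$ and $\rme^{-\kappa}$. In this disc
\be\fl
\Gamma-\rho-\ln f_-=\ln\bigg(1+\rme^{-2\rho}\frac{f_+}{f_-}\bigg)+\ln\frac{1+\sqrt{1-\cosh^{-2}\Gamma}}2=O(\rme^{-2\rho}).
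\ee
Its second derivative is thus $O(\rme^{-2\rho}(1+k)^{-2})$, and integration over $k$ proves (\ref{large}).

Next we let $|x|\to\infty$. The term $\kappa$ in $\ln f_-$ contributes $-\ln|x|$ plus a constant to $Q(x,\infty)$. For $x<0$ the rest has second derivative $O(\kappa^{-2})$ and contributes $O(1/|x|)$. For $x\ge1$ we write
\be
f_-=\rme^\kappa\,\frac{k^2+v^2}{2\kappa(\kappa+x)},\qquad v=(\kappa+x)\rme^{-\kappa}\le2x\rme^{-x}.
\ee
The denominator again contributes $O(1/x)$. Since $\ln v$ has bounded first and second derivatives, $\partial_x^2\ln(k^2+v^2)=O(v^2/(k^2+v^2))$, whose integral is $O(x\rme^{-x})$. Thus $Q(x,\infty)=-\ln|x|+O(1)$ on both sides.

We can therefore fix $x_1>0$ with $Q(\pm x_1,\infty)<Q(0,\infty)$. By (\ref{large}) there is a $\rho_*>x_1$ such that the same inequalities hold for $Q(x,\rho)$ whenever $\rho>\rho_*$. By (\ref{scal}) they then hold for $C$ when $m$ is large. Hence $C/k_{\rm B}$ has a local maximum of height $A_0\ln m+O(1)$ in $|x|<x_1$. It lies above the true critical temperature, because $x_{\rm c}\to\rho>x_1$.

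\section{Open Problems}
\subsection{Threshold for the Rounded Peak}

We have not determined the smallest possible $\rho_*$, nor shown that there is no peak below it. In \cite{AP1} no peak was seen for $(N,n)=(1,4)$, $(2,3)$ and $(3,2)$, where $\rme^\rho\approx14.1$, 11.7 and 7.2. A peak was seen for $(1,5)$ and $(2,4)$, where $\rme^\rho\approx34.0$ and 28.1. This is consistent with a single threshold for $\rme^\rho$ between 14 and 29. The limit in which $N$ grows together with $m$ also remains to be studied.

\subsection{Other Lattices and Couplings}

For $q\ne3,4,6$ the bound (\ref{main}) is not attained, and we do not know the best bound for a given concentration of holes. Our proof also uses $J_e>0$ in the counting of sign changes. It would be interesting to know whether couplings of both signs can give a larger amplitude than the triangular ferromagnet.

\end{document}
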